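# Counting Spanning Trees One Vertex at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons conjectured that if one finite graph dominates another, then it has at least as many spanning trees, after normalizing for the numbers of vertices. He proved this when either graph is transitive, and Kahn proved it for fractional tilings. We give a single short proof that needs none of these hypotheses, and so settles the conjecture. The method is to divide the logarithm of the number of spanning trees among the vertices so that no share decreases when the graph is enlarged. We also shorten the proof of Lyons's inequality for return probabilities.

*Mathematics Subject Classification.* Primary 05C05, 60C05. Secondary 05C81, 11H06.

*Key words and phrases.* Spanning trees, domination, lattices, random walks.

## §1. Introduction

How much does each vertex contribute to the number of spanning trees of a graph? We would like the contributions to account for the total, and we would like none of them to decrease when vertices and edges are added. Given such a division, two graphs of different sizes can be compared by looking at a typical vertex of each. We show that such a division exists.

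Our graphs, and their subgraphs, are finite and connected. Multiple edges are allowed. Loops are not, since they lie in no spanning tree. Write $|G|$ for the number of vertices of $G$ and $\tau(G)$ for its number of spanning trees. A *copy* of $H$ in $G$ is a subgraph isomorphic to $H$; it need not be induced.

We use two notions from Lyons (2017). The graph $H$ *fractionally tiles* $G$ if some nonempty finite list of copies of $H$ covers all vertices of $G$ equally often. The graph $G$ *dominates* $H$, written $G\succcurlyeq H$, if a uniform vertex $X$ of $G$ and a uniform vertex $Y$ of $H$ can be coupled so that, almost surely, some isomorphism from $H$ to a subgraph of $G$ sends $Y$ to $X$. A fractional tiling gives such a coupling: choose a uniform copy from the list and a uniform vertex in that copy.

**Theorem 1.1.** *If $G\succcurlyeq H$, then*
$$
\tau(G)^{1/|G|}\ \ge\ \tau(H)^{1/|H|}. \tag{1.1}
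$$
*If $G$ has no cut-edge, then the inequality is strict unless $G$ and $H$ are isomorphic.*

Inequality (1.1) is Conjecture 1.1 of Lyons (2017). That paper proves it when $G$ is vertex-transitive, with the same condition for strictness (Theorem 3.3); when $H$ is vertex-transitive (Theorem 3.4); for certain large pairs of graphs (Proposition 3.5); and, by an argument of Kahn, when $H$ fractionally tiles $G$ (Theorem 3.6). Theorem 1.1 contains all four results. We know of no earlier proof of the general case.

The three theorems just cited rest on the Hadamard–Fischer–Koteljanskii inequality for minors of the Laplacian. That inequality breaks down for spanning-tree counts when two vertex sets together exhaust the graph. The earlier proofs get around this by subdividing edges, and the transitive cases also need inductions over carefully chosen covers. We instead replace each minor by a minimum of determinants of integer lattices. The resulting inequality has no exceptional case, and (1.1) follows by averaging it over a random ordering of the vertices.

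The plan of comparing a quantity at the two roots is the one that Lyons (2010) used for the analogue of (1.1) on infinite graphs. The average over orderings is the value of Shapley (1953), whose monotonicity properties were studied by Young (1985) and Sprumont (1990). What we add is the function to be averaged.

Section 2 proves the one determinant inequality we need, and Section 3 proves Theorem 1.1. Beyond linear algebra, we use only the Matrix-Tree theorem. Section 4, which is independent of the others, treats return probabilities.

## §2. Determinant Inequalities

By a *lattice* we mean a subgroup $K$ of $\mathbb Z^E$, where $E$ is a finite set. Let $\det K$ be the determinant of the Gram matrix of a basis of $K$, with $\det\{0\}:=1$. This is a positive integer that does not depend on the basis. Write $\mathbb RK$ for the real span of $K$.

Recall what happens when a vector $u\in\mathbb Z^E$ is adjoined to $K$. If no positive integer multiple of $u$ lies in $K$, then $u\notin\mathbb RK$, because the vectors are integral. In this case, "base times height" gives
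$$
\det(K+\mathbb Zu)=\det K\cdot\operatorname{dist}(u,\mathbb RK)^2. \tag{2.1}
$$
Otherwise, let $q$ be the least positive integer with $qu\in K$. Then $K$ has index $q$ in $K+\mathbb Zu$, so
$$
\det(K+\mathbb Zu)=\det K/q^2. \tag{2.2}
$$

When $F=E$, the following lemma is the parallelogram rule of Stuhler (1976) and Grayson (1984); see also Lemma 69 of Reis and Rothvoss (2023).

**Lemma 2.1.** *Let $F\subseteq E$, and let $r\colon\mathbb R^E\to\mathbb R^F$ be restriction of coordinates. For all lattices $M\subseteq\mathbb Z^E$ and $N\subseteq\mathbb Z^F$,*
$$
\det M\cdot\det N\ \ge\ \det(M\cap r^{-1}N)\cdot\det(N+rM).
$$

*Proof.* Start with $K:=M\cap r^{-1}N$ and adjoin generators $u$ of $M$ one at a time until $K=M$. The ratio
$$
\frac{\det K}{\det(N+rK)}
$$
begins at $\det(M\cap r^{-1}N)/\det N$ and ends at $\det M/\det(N+rM)$. It suffices to show that no step decreases it.

For every integer $q$, we have $qu\in K$ iff $q\,ru\in N+rK$. Indeed, if $q\,ru\in N+rv$ with $v\in K$, then $qu-v\in M\cap r^{-1}N\subseteq K$; the converse is clear. Hence either (2.2) applies to both numerator and denominator with the same $q$, or (2.1) applies to both. In the first case, the ratio is unchanged. In the second, it does not decrease, since $r$ is a contraction that maps $\mathbb RK$ into $\mathbb R(N+rK)$. ∎

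## §3. Spanning Trees

Orient the edges of $G$ arbitrarily, and give subgraphs the same orientations. The *star* of a vertex $x$ is the vector $s^G_x\in\mathbb Z^{E(G)}$ that equals $1$ on edges leaving $x$, equals $-1$ on edges entering $x$, and is $0$ elsewhere. The stars generate the *cut lattice* $L_G$; see Bacher, de la Harpe, and Nagnibeda (1997).

The stars sum to zero, so any $|G|-1$ of them generate $L_G$. Their Gram matrix is the Laplacian of $G$ with one row and the corresponding column deleted. By the Matrix-Tree theorem, its determinant is $\tau(G)>0$. Thus any $|G|-1$ stars form a basis, and $\det L_G=\tau(G)$.

For $A\subseteq V(G)$, define
$$
D_G(A):=\min\bigl\{\det M:\ M\subseteq L_G\text{ is a lattice containing }s^G_z\text{ for all }z\in A\bigr\}.
$$
This does not depend on the orientations. Since determinants are positive integers, the minimum is attained, and
$$
D_G(\varnothing)=1,\qquad D_G\bigl(V(G)\bigr)=\tau(G). \tag{3.1}
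$$

**Lemma 3.1.** *Let $H$ be a subgraph of $G$, let $x\in V(H)$, and let $A\subseteq V(G)$. Put $B:=A\cap V(H)$. Then*
$$
\frac{D_G(A\cup\{x\})}{D_G(A)}\ \ge\ \frac{D_H(B\cup\{x\})}{D_H(B)}. \tag{3.2}
$$

*Proof.* Let $r$ be restriction from $E(G)$ to $E(H)$. It sends $s^G_z$ to $s^H_z$ if $z\in V(H)$, and to $0$ otherwise. Let $M\subseteq L_G$ attain $D_G(A\cup\{x\})$, and let $N\subseteq L_H$ attain $D_H(B)$. Then $M\cap r^{-1}N\subseteq L_G$ contains $s^G_z$ for all $z\in A$, while $N+rM\subseteq L_H$ contains $s^H_z$ for all $z\in B\cup\{x\}$. By Lemma 2.1,
$$
D_G(A\cup\{x\})\,D_H(B)=\det M\cdot\det N\ \ge\ D_G(A)\,D_H(B\cup\{x\}).\qquad∎
$$

Now order $V(G)$ uniformly at random, and let $A_x$ be the set of vertices that precede $x$. Define the *share* of $x$ to be
$$
a_G(x):=\mathbf E\left[\log\frac{D_G(A_x\cup\{x\})}{D_G(A_x)}\right].
$$
It depends only on the isomorphism class of the rooted graph $(G,x)$.

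*Proof of (1.1).* For each ordering, the logarithms telescope when summed over $x$. Hence (3.1) gives
$$
\sum_{x\in V(G)}a_G(x)=\log\tau(G). \tag{3.3}
$$
A uniform ordering of the vertices of $G$ induces a uniform ordering of the vertices of any subgraph. Hence Lemma 3.1 gives
$$
a_G(x)\ge a_H(x)\qquad\text{whenever }H\subseteq G\text{ and }x\in V(H). \tag{3.4}
$$
If $(X,Y)$ is a coupling that witnesses $G\succcurlyeq H$, then $a_G(X)\ge a_H(Y)$ almost surely, so
$$
\frac{\log\tau(G)}{|G|}=\mathbf E\bigl[a_G(X)\bigr]\ \ge\ \mathbf E\bigl[a_H(Y)\bigr]=\frac{\log\tau(H)}{|H|}.\qquad∎
$$

For the second assertion of Theorem 1.1, we need to know when a share strictly increases.

**Lemma 3.2.** *If $G$ has no cut-edge, then (3.4) is strict whenever some edge $e$ of $G$ at $x$ is missing from $H$.*

*Proof.* The graph $G':=G-e$ is connected and contains $H$. Restriction $r$ to $E(G')$ takes a basis of stars of $L_G$ to one of $L_{G'}$, so it is injective on $L_G$.

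Let $M$ attain $D_G(\{x\})$, and choose a basis $u_1,\dots,u_k$ of $M$. Its Gram matrix is $\Gamma+vv^{T}$, where $\Gamma$ is the positive definite Gram matrix of $ru_1,\dots,ru_k$ and $v_i:=u_i(e)$. We have $v\ne0$ because $s^G_x\in M$. Therefore
$$
D_G(\{x\})=\det M>\det (rM)\ge D_{G'}(\{x\}).
$$
So (3.2), applied to $G'\subseteq G$, is strict for $A=\varnothing$. As $x$ comes first with positive probability, $a_G(x)>a_{G'}(x)\ge a_H(x)$. ∎

*Proof of strictness in Theorem 1.1.* Suppose that $G$ has no cut-edge and that equality holds in (1.1). Then $a_G(X)=a_H(Y)$ a.s., so $\deg_GX=\deg_HY$ a.s. by Lemma 3.2.

Let $W_k$ count the walks of length $k$ from $X$ in $G$, and let $W'_k$ count those from $Y$ in $H$. Then $W_k\ge W'_k$ for all $k$, and $W_1=W'_1$, a.s. Counting walks by their second vertex shows that
$$
\mathbf E[W_{k+1}]=\mathbf E[W_1W_k]\quad\text{and}\quad \mathbf E[W'_{k+1}]=\mathbf E[W'_1W'_k].
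$$
By induction, $W_k=W'_k$ a.s. for all $k$. Thus every walk from $X$ stays in the copy of $H$ rooted at $X$. Since $G$ is connected, that copy is all of $G$. ∎

**Remark 3.3.** The minimum in the definition of $D_G$ cannot be dropped. Let $G$ be the path $x,y,z$, let $H$ be the edge $xy$, and let $A=\{y\}$. If we used the lattices generated by the relevant stars, then (3.2) would read $1/2\ge1$. This is the obstruction exhibited in Section 2 of Lyons (2017). With the minimum, both sides equal $1$.

**Remark 3.4.** For fractional tilings alone, neither the minimum nor the averaging is needed. Order $V(G)$ so that every vertex but the last has a later neighbor. Give the last vertex the value $c(x):=1$. For every other vertex $x$, let $c(x)$ be the squared distance from $s^G_x$ to the span of the earlier stars. By (2.1), $\prod_xc(x)=\tau(G)$. Also $c(x)\ge1$, because on an edge from $x$ to a later vertex, $s^G_x$ is $\pm1$ and all earlier stars vanish.

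For a subgraph $H$ with the induced order, the same formula expresses $\tau(H)$ as a product of squared distances, one for each vertex of $H$ but its last. Restriction to $E(H)$ does not increase distances, so $\tau(H)\le\prod_{x\in V(H)}c(x)$. If $k$ copies of $H$ cover each vertex of $G$ exactly $m$ times, then multiplying gives $\tau(H)^k\le\tau(G)^m$. This is (1.1), since $k|H|=m|G|$.

## §4. Fractional Tiling and Random Walks

Give the edges of $G$ positive weights $w$, and write $e^-$ and $e^+$ for the endpoints of an edge $e$. The Laplacian $\Delta_G$ is the symmetric matrix with quadratic form $\sum_e w(e)\,|du(e)|^2$, where $du(e):=u(e^-)-u(e^+)$. The probability $p_t(x;G)$ that continuous-time random walk from $x$ is back at $x$ at time $t$ is the $(x,x)$-entry of $e^{-t\Delta_G}$.

The next result combines Theorems 4.1 and 4.2 of Lyons (2017). The case $k=m=1$ goes back to Benjamini and Schramm; see Theorem 3.1 of Heicklen and Hoffman (2005). Lyons's proof constructs a positive unital map and appeals to a trace inequality of Antezana, Massey, and Stojanoff (2007). The proof below has the same underlying idea, but works directly with eigenvectors, in the manner of Peierls (1938). It needs only the ordinary Jensen inequality.

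**Theorem 4.1.** *Let $H_1,\dots,H_k$ be subgraphs of $G$, carrying positive edge weights $w_1,\dots,w_k$. Suppose that each vertex of $G$ lies in exactly $m\ge1$ of them and that*
$$
\sum_{i\,:\,e\in E(H_i)}w_i(e)\le m\,w(e)\qquad\text{for all }e\in E(G). \tag{4.1}
$$
*Then for all $t>0$,*
$$
\frac1{|G|}\sum_{x\in V(G)}p_t(x;G)\ \le\ \frac1{\sum_i|H_i|}\sum_i\sum_{x\in V(H_i)}p_t(x;H_i).
$$
*In particular, this holds for a fractional tiling by $H$ with all weights $1$. In that case, equality holds iff $G$ and $H$ are isomorphic.*

*Proof.* Let $(u_j)$ be an orthonormal eigenbasis of $\Delta_G$, with eigenvalues $\lambda_j$. Take an orthonormal eigenbasis of each $\Delta_{H_i}$, extend its vectors by zero to $V(G)$, and put all these vectors in one list $(v_\ell)$, with eigenvalues $\mu_\ell$. Set $c_{j\ell}:=\langle u_j,v_\ell\rangle^2$. Parseval's identity gives
$$
\sum_jc_{j\ell}=1,\qquad \sum_\ell c_{j\ell}=\sum_i\sum_{x\in V(H_i)}u_j(x)^2=m.
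$$
By (4.1),
$$
\sum_\ell c_{j\ell}\,\mu_\ell=\sum_i\sum_{e\in E(H_i)}w_i(e)\,|du_j(e)|^2\le m\lambda_j. \tag{4.2}
$$
Since $s\mapsto e^{-ts}$ is decreasing and convex, it follows that
$$
e^{-t\lambda_j}\le\frac1m\sum_\ell c_{j\ell}\,e^{-t\mu_\ell}.
$$
Sum over $j$ and use $m|G|=\sum_i|H_i|$ to obtain the stated inequality.

Equality forces equality in (4.2) for every $j$. For each edge $e$, some $du_j(e)$ is nonzero, so equality holds throughout (4.1). With unit weights, this says that each $H_i$ contains every edge of $G$ incident to one of its vertices. As $G$ is connected, $H_i=G$. The converse is clear. ∎

Two related questions of Lyons (2017) are not answered here. Does domination alone imply the inequality for average return probabilities? Does it imply that the Tutte polynomials satisfy $T_G(x,y)^{1/|G|}\ge T_H(x,y)^{1/|H|}$ for all $x,y\ge1$? Theorem 1.1 is the case $x=y=1$ of the latter. Shares satisfying the analogues of (3.3) and (3.4) would give the remaining cases.
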